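\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\G{\Gamma}

\begin{document}

\title[Direct factors and free-by-free groups]{Direct factors of profinite completions via free-by-free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{20E18, 20F10}

\keywords{Profinite groups, direct factors, decidability, Rips construction}

\begin{abstract}
Bridson proved that no algorithm decides whether a finitely generated normal
subgroup $A$ of a finitely presented, residually finite group $G$ is a direct
factor of a subgroup of finite index, even when $\hat A$ is known to embed as
a direct factor of $\hat G$. We give a short, elementary proof that starts
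from the unsolvability of the word problem. The main point is that Wise's
residually finite Rips construction can be replaced by an explicit semidirect
product of two free groups.
\end{abstract}

\maketitle

Let $A$ be a finitely generated subgroup of a finitely generated, residually
finite group $G$, and let $\overline A$ be its closure in the profinite
completion $\hat G$. When $A$ is a direct factor of $G$, the natural map
$\hat A\to\overline A$ is an isomorphism and $\overline A$ is a direct factor
of $\hat G$. Goldstein and Guralnick \cite{GG} asked about the converse for
normal subgroups, and Nikolov and Segal \cite{NS} found a counterexample.

Bridson \cite{B} gave counterexamples with $G$ finitely presented, and went on
to consider the following decision problem. The input is a finite presentation
of a group $G$, with a distinguished subset of the generators; this subset
generates a subgroup $A$. One is promised that $G$ is residually finite and
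that $\hat A\to\hat G$ is an isomorphism onto a direct factor.

\begin{theorem}[Bridson]\label{t:noAlgo}
No algorithm decides, from this input, whether $A$ is a direct factor of some
subgroup of finite index in $G$.
\end{theorem}

The purpose of this note is to give a simpler proof. We obtain the full
technical form of the result, \cite[Theorem 2.2]{B}, with $G$ torsion-free and
with $A$ normal and generated by three elements; see Theorem \ref{t:precise}.
We also recover the construction \cite[Theorem 1.1]{B} that lies behind it.

The proof in \cite{B} calls on three substantial results. The first is Wise's
residually finite version \cite{wise} of Rips's small cancellation
construction \cite{rips}. The second is Bieri's theorem \cite{bieri} on normal
subgroups in cohomological dimension $2$. The third is an undecidability
theorem from \cite{B2}, whose proof uses the aspherical presentations of
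Collins and Miller \cite{CM}. We keep Bridson's plan of reducing to a
triviality problem, but use none of these results. In place of the first we
write down a free-by-free group whose properties can be read off from its
presentation. The second gives way to a remark about residual finiteness. What
we need of the third is proved directly, with one amalgamated product and one
central extension.

Beyond basic properties of free groups and amalgamated products, the proof of
Theorem \ref{t:noAlgo} quotes only two classical facts.

\begin{enumerate}
\item[(F1)] Some finitely presented group has an unsolvable word problem
(Novikov \cite{nov}, Boone \cite{boone}).
\item[(F2)] Higman's group
\[
J=\<a,b,c,d\mid aba^{-1}=b^2,\ bcb^{-1}=c^2,\ cdc^{-1}=d^2,\ dad^{-1}=a^2\>
\]
has no non-trivial finite quotients, and $a,c$ freely generate a free subgroup
of it (\cite{hig}; see also \cite[\S I.1.4]{serre}).
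\end{enumerate}

We write $F(X)$ for the free group on $X$, and $[g,h]=ghg^{-1}h^{-1}$.

\section{Building Free-by-Free Examples}

Platonov and Tavgen \cite{PT} were the first to find a proper inclusion of
finitely generated, residually finite groups that induces an isomorphism of
profinite completions. Bridson and Grunewald \cite{BG} combined their idea
with the Rips--Wise construction to obtain finitely presented examples, and
the same combination is used in \cite{B} to produce normal subgroups of this
kind. In this section we find such normal subgroups in free-by-free groups.

\subsection{The Construction}

\begin{theorem}[{\cite[Theorem 1.1]{B}}]\label{t:pairs}
Let $Q$ be an infinite, finitely presented group with no non-trivial finite
quotients and with $H_2(Q,\Z)=0$. Then $Q\cong\G/N$ for a finitely presented,
residually finite group $\G$ and a finitely generated normal subgroup $N$,
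such that $\hat N\to\hat\G$ is an isomorphism and $N$ is not finitely
presentable. A finite presentation of $\G$ and generators for $N$ can be
computed from any finite presentation of $Q$.
\end{theorem}

Call a group $Q$ \emph{admissible} if it has no non-trivial finite quotients
and every central extension $C\to Q$ splits. The trivial group is admissible.
So is the group in Theorem \ref{t:pairs}: it has $H_1(Q,\Z)=H_2(Q,\Z)=0$, so
$H^2(Q,Z)=0$ for every trivial module $Z$, by universal coefficients.

There are two ingredients. The first is the usual form of the Platonov--Tavgen
argument (cf.~\cite{BG} and \cite[Lemma 1.2]{B}), whose proof we include for
completeness.

\begin{lemma}\label{l:PT}
If $N$ is a finitely generated normal subgroup of $\G$ and $Q=\G/N$ is
admissible, then $\hat N\to\hat\G$ is an isomorphism.
\end{lemma}

\begin{proof}
A finite quotient of $\G$, modulo the image of $N$, is a finite quotient of
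$Q$ and so is trivial. Hence $\hat N\to\hat\G$ is onto.

As $N$ is finitely generated, each of its subgroups of finite index contains a
characteristic subgroup $I$ of finite index. So injectivity will follow if
each such map $N\to N/I$ extends to $\G$. The centralizer $C$ of the finite
normal subgroup $N/I$ in $\G/I$ is normal and of finite index, so it maps onto
$Q$. The kernel $C\cap(N/I)$ is central in $C$. A splitting of $C\to Q$
therefore exists, and it gives $\G/I=(N/I)\times Q$. Projection to the first
factor is the required extension.
\end{proof}

The second ingredient is our substitute for the Rips--Wise construction. It is
a variation on the free-by-free groups that Miller \cite[Chapter III]{miller}
introduced to study the conjugacy problem (see also \cite[\S4]{BMR}). Miller
adjoins a letter $q$ to the generators of a presentation, and uses one stable
letter for each automorphism $q\mapsto x^{-1}qx$ or $q\mapsto qr$, where $x$
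is a generator and $r$ a relator. Our observation is that $q$ and the stable
letters generate a normal subgroup, with the original group as quotient. To
get by with two stable letters, we take several copies of $q$ and permute them
cyclically.

\begin{proposition}\label{p:rips}
From a finite presentation $Q=\<X\mid R\>$ with $X\neq\emptyset$ one can
compute a finite presentation $\<X\sqcup\{\nu_1,\nu_2,\nu_3\}\mid S\>$ of a
torsion-free, residually finite group $\G$, in which $N=\<\nu_1,\nu_2,\nu_3\>$
is normal and $\G/N\cong Q$.
\end{proposition}

\begin{proof}
Write $X=\{x_1,\dots,x_l\}$ and $R=\{r_{l+1},\dots,r_m\}$. Let $\G$ have
generators $X\sqcup\{q_1,\dots,q_m,s,u\}$ and relations
\begin{equation}\label{e:pres}
\begin{aligned}
sx_is^{-1}=ux_iu^{-1}&=x_i &&(i\le l),\\
sq_is^{-1}&=q_{i+1} &&(\text{all $i$, with } q_{m+1}=q_1),\\
uq_iu^{-1}&=x_iq_ix_i^{-1} &&(i\le l),\\
uq_iu^{-1}&=r_iq_i &&(i>l).
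\end{aligned}
\end{equation}
The subgroup $N=\<q_i,s,u\>$ does not depend on $i$, because the $q_i$ are
conjugate under powers of $s$. Thus for each $i\le l$ we have
\[
x_iNx_i^{-1}=\<x_iq_ix_i^{-1},s,u\>=\<uq_iu^{-1},s,u\>=N,
\]
and $N$ is normal. Setting $s$, $u$ and all the $q_i$ equal to $1$ in
\eqref{e:pres} leaves just the relations $r_i=1$, so $\G/N\cong Q$.

Let $E=F(X\sqcup\{q_1,\dots,q_m\})$. The formulae \eqref{e:pres} make $s$ and
$u$ act on $E$ by automorphisms: the first permutes the basis, and the second
is inverted by replacing $x_i$ and $r_i$ with their inverses in the last two
lines. Hence $\G=E\rtimes F(s,u)$, which is torsion-free. It is residually
finite by Mal'cev's standard argument. Indeed, an element outside $E$ survives
in a finite quotient of $F(s,u)$. A non-trivial element of $E$ lies outside
some characteristic subgroup $E_0$ of finite index in $E$, and so survives in
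the finite group $(E/E_0)\rtimes\operatorname{Aut}(E/E_0)$.

Finally, put $(\nu_1,\nu_2,\nu_3)=(q_1,s,u)$ and eliminate the generators
$q_i=s^{i-1}q_1s^{1-i}$ with $i>1$.
\end{proof}

The group $\G$ contains $\<x_1,s\>\cong\Z^2$, so unlike Wise's group it is not
hyperbolic. Hyperbolicity is used for some of the further examples in
\cite{B}, but it is not asserted in the theorems that concern us.

\subsection{The Kernel Is Not Finitely Presentable}

To finish the proof of Theorem \ref{t:pairs} we check that, for $Q$ as in that
theorem, the group $N$ just constructed has no finite presentation. This fact
plays no part in the proof of Theorem \ref{t:noAlgo}.

We have $N=K\rtimes F(s,u)$, where $K=\ker(E\to Q)$. Let $K_0=\ker(F(X)\to Q)$.
Since $Q$ is infinite and not free, $K_0$ is a non-trivial normal subgroup of
infinite index in $F(X)$, so it is free of infinite rank \cite[\S I.3]{LS}.
Killing the $q_i$ retracts $K$ onto $K_0$, so in integral homology $H_1K_0$
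embeds in $H_1K$. Regard $N$ as an HNN extension of $K$ with stable letters $s$
and $u$. The Mayer--Vietoris sequence \cite[\S VII.9]{brown} contains the exact
segment
\[
H_2N\longrightarrow H_1K\oplus H_1K\xrightarrow{\ (s-1,\;u-1)\ }H_1K .
\]
Both $s$ and $u$ centralize $K_0$, so the image of $H_2N$ contains
$H_1K_0\oplus H_1K_0$. Thus $H_2N$ is not finitely generated, and $N$ is not
finitely presentable. \hfill$\square$

\section{Recognizing direct factors}

We shall apply Proposition \ref{p:rips} to the groups in the following
theorem, which is a form of the result that \cite{B} quotes from \cite{B2}.

\begin{theorem}\label{t:triv}
There is a recursive sequence of finite presentations $Q_n=\<X\mid R_n\>$, on a
fixed finite set $X$, such that every $Q_n$ is admissible and
$\{n\mid Q_n=1\}$ is not recursive.
\end{theorem}

The proof has two steps. The first is a construction in the manner of Rabin
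\cite{rabin}, close to Gordon's version as presented in \cite{survey}. Higman's
group is used to exclude finite quotients, as it is in \cite{B2}; here a single
copy of it also drives the collapse in Rabin's construction, and no control of
torsion is needed. The second step uses Miller's presentation of the universal
central extension, recorded in \cite[\S3.3]{B2}. We verify the properties we
need by hand.

\begin{proof}
\emph{Step 1: groups with no finite quotients.}
By (F1), fix a finitely presented group $H$, with generators $h_1,\dots,h_k$,
whose word problem is unsolvable. Let $M=H*\<y\>$ and $L=M*\<z\>$, where $y$
and $z$ have infinite order. For a word $w$ in the $h_i^{\pm1}$, define
elements of $M$ by
\[
g_i=h_iy\quad(1\le i\le k),\qquad g_{k+1}=y,\qquad g_{k+2}=[w,y],
\]
and elements of $L$ by
\[
e_0=yzy^{-1},\qquad e_i=z^ig_iz^{-i}\quad(1\le i\le k+2).
\]
Let $P_w=\<X\mid\Sigma_w\>$ be the finite presentation obtained from that of
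$L*J$ by adding the relations
\[
e_i=c^iac^{-i}\qquad(0\le i\le k+2).
\]
The set $X=\{h_1,\dots,h_k,y,z,a,b,c,d\}$ does not depend on $w$.

Any quotient of $P_w$ in which $a$ dies is trivial. For the relations of $J$
then kill $b$, $c$ and $d$ in turn, while the new relations kill every $e_i$,
hence $z$ and every $g_i$, hence $y$ and every $h_i$. By (F2), it follows that
$P_w$ has no non-trivial finite quotients. It also follows that $P_w=1$ when
$w=1$ in $H$, since $a$ is then conjugate to $e_{k+2}=1$.

Suppose that $w\neq1$ in $H$. Then every $g_i$ has infinite order: $g_{k+2}$ is
cyclically reduced of length $4$ in $H*\<y\>$, and the others map to $y$ when
$H$ is killed. So each non-zero power of an $e_i$ has three syllables in
$M*\<z\>$, namely $y\cdot z^p\cdot y^{-1}$ or $z^i\cdot g_i^p\cdot z^{-i}$. In a
product of such powers with adjacent indices distinct, each junction reads
$z^{-i}\cdot y$, or $y^{-1}\cdot z^j$, or $z^{-i}z^j=z^{j-i}\ne1$. No middle
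syllable is affected, so the product is non-trivial. Thus the $e_i$ freely
generate a free subgroup of $L$. By (F2), the $c^iac^{-i}$ freely generate a
free subgroup of $J$. Hence $P_w$ is an amalgamated free product of $L$ and
$J$, and $P_w\neq1$.

\smallskip

\emph{Step 2: making central extensions split.}
Put $F=F(X)$. Being finitely generated with no non-trivial finite quotients,
$P_w$ is perfect. By enumerating the consequences of $\Sigma_w$ we can
therefore find, for each $x\in X$, a word $v_x\in[F,F]$ with $x=v_x$ in $P_w$.
Define
\[
Q_w=\<X\mid x=v_x,\ [x,\sigma]=1\quad(x\in X,\ \sigma\in\Sigma_w)\>.
\]
This group is perfect, and $\Sigma_w$ generates a central subgroup of it with
quotient $P_w$. A quotient of $Q_w$ that is generated by the image of
$\Sigma_w$ is both abelian and perfect, hence trivial. This applies to every
finite quotient of $Q_w$, and to $Q_w$ itself if $P_w=1$. So $Q_w$ has no
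non-trivial finite quotients, and $Q_w=1$ if and only if $w=1$ in $H$.

Let $C\to Q_w$ be a central extension, with kernel $Z$. Lift $F\to Q_w$ to a
homomorphism $\phi:F\to C$, and define a second lift $\psi:F\to C$ by
$\psi(x)=\phi(v_x)$ for $x\in X$. Two lifts differ by central elements, so they
agree on $[F,F]$. Hence
\[
\psi(v_x)=\phi(v_x)=\psi(x),
\]
and in particular $\psi(F)$ is perfect. For $\sigma\in\Sigma_w$, the map
$\gamma\mapsto[\gamma,\psi(\sigma)]$ on $C$ takes its values in the central
subgroup $Z$, so it is a homomorphism, and it must vanish on the perfect group
$\psi(F)$. Thus $\psi$ respects all the relations of $Q_w$ and induces a
splitting $Q_w\to C$. So $Q_w$ is admissible.

To finish, list the words $w$ effectively as $w_0,w_1,\dots$ and put
$Q_n=Q_{w_n}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:noAlgo}}

Let $N_n\subset\G_n$ be the result of applying Proposition \ref{p:rips} to
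$Q_n=\<X\mid R_n\>$. Let $B_n=\<t\>$ be infinite cyclic, and put
\[
G_n=\G_n\times B_n,\qquad A_n=N_n\times\{1\}.
\]
Then $G_n$ is torsion-free and residually finite, $A_n$ is normal, and a finite
presentation of $G_n$ on $X\sqcup\{\nu_1,\nu_2,\nu_3,t\}$ can be computed from
$n$. By Lemma \ref{l:PT}, the map
$\hat A_n\to\hat G_n=\hat\G_n\times\hat B_n$ is an isomorphism onto
$\hat\G_n$. So $\hat G_n=\overline A_n\times\overline B_n$, and every pair
$(G_n,A_n)$ is a valid input.

If $Q_n=1$, then $G_n=A_n\times B_n$. Conversely, suppose that some subgroup of
finite index in $G_n$ has the form $A_n\times D$. Then $D$ embeds with finite
index in $G_n/A_n\cong Q_n\times\Z$. Its image contains $Q_n$, because $Q_n$
has no proper subgroups of finite index. But $D$ is a subgroup of $G_n$, so it
is residually finite. Hence $Q_n$ is residually finite, which forces $Q_n=1$.

The following are therefore equivalent: $Q_n$ is trivial; $A_n$ is a direct
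factor of $G_n$; $A_n$ is a direct factor of a subgroup of finite index in
$G_n$. By Theorem \ref{t:triv}, no algorithm decides for which $n$ they hold.
\hfill$\square$

\smallskip

We end by recording exactly what has been proved. The statement contains
\cite[Theorem 2.2]{B}.

\begin{theorem}\label{t:precise}
There is a recursive sequence of finite presentations $G_n=\<Y\mid S_n\>$, on a
fixed finite set $Y=X\sqcup\{\nu_1,\nu_2,\nu_3,t\}$, such that the following
hold for the subgroups $A_n=\<\nu_1,\nu_2,\nu_3\>$ and $B_n=\<t\>$ of $G_n$:
\begin{enumerate}
\item $G_n$ is torsion-free and residually finite, and $A_n$ is normal;
\item $B_n\cong\Z$ and $\hat G_n=\overline A_n\times\overline B_n$;
\item the natural map $\hat A_n\to\overline A_n$ is an isomorphism;
\item the set of $n\in\N$ for which $A_n$ is a direct factor of $G_n$ is not
recursive;
\item for all other $n$, no subgroup of finite index in $G_n$ has $A_n$ as a
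direct factor.
\end{enumerate}
\end{theorem}

\end{document}
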